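# The minimum degree threshold for k-ordered Hamiltonian graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(n,k)$ be the least minimum degree that forces an $n$-vertex graph to have a Hamilton cycle through any $k$ prescribed vertices in any prescribed order. Sárközy and Selkow proved that $f(n,k)=\lceil n/2\rceil+\lfloor k/2\rfloor-1$ when $n$ is large and $k/n$ is small. Kostochka and Yu extended the range to $n\ge 5k+6$. We prove the formula for $k\le n/3-o(n)$, where the constant $1/3$ is best possible. We also prove that $f(n,k)=2k-3$ for $n/3+o(n)\le k\le(2n+6)/5$. With known results for larger $k$, this determines $f(n,k)$ exactly for all but $o(n)$ values of $k$, and asymptotically for every $k$.

## 1. Introduction

A graph is *$k$-ordered Hamiltonian* if, for every sequence $v_1,\dots,v_k$ of distinct vertices, some Hamilton cycle meets these vertices in this order. Let $f(n,k)$ be the least integer such that every $n$-vertex graph with minimum degree at least $f(n,k)$ is $k$-ordered Hamiltonian. Put
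$$f_0(n,k)=\lceil n/2\rceil+\lfloor k/2\rfloor-1 .$$

**Previous results.** Ng and Schultz [8] showed that minimum degree $n/2+k-3$ suffices for $k\ge3$. Sárközy and Selkow [9] proved that $f(n,k)\ge f_0(n,k)$ for $2\le k\le n/2$, with equality when $n$ is large and $k\le\kappa n$ for a small constant $\kappa$. They asked for the value of $f(n,k)$ for all $n$ and $k$.

Kierstead, Sárközy and Selkow [6] proved equality for $n\ge 11k-3$. Kostochka and Yu [7] showed that minimum degree $f_0(n,k)$ gives a cycle through the vertices in the prescribed order whenever $n\ge5k+6$. Such a cycle can then be taken to be Hamiltonian (see Lemma 3). To my knowledge, this is the largest range in which the formula was known.

At the other end, Faudree, Gould, Kostochka, Lesniak, Schiermeyer and Saito [5] proved the sharp degree-sum bound $n+(3k-9)/2$ for $3\le k\le n/2$, and determined $f(n,k)$ for $k\ge 2(n+2)/5$. The range of $k$ from about $n/5$ to about $2n/5$ remained open.

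**New result.**

**Theorem 1.** *Let $c=10^{-6}$. For all sufficiently large $n$,*
$$f(n,k)=\begin{cases}\lceil n/2\rceil+\lfloor k/2\rfloor-1, & 2\le k\le n/3-n^{1-c},\\[2pt] 2k-3, & n/3+n^{1-c}\le k\le (2n+6)/5.\end{cases}$$
*If $|k-n/3|<n^{1-c}$, then $f(n,k)=2n/3+O(n^{1-c})$.*

Thus the Sárközy–Selkow theorem holds for every $\kappa<1/3$ and for no $\kappa>1/3$. We do not determine the exact value inside the window $|k-n/3|<n^{1-c}$. The constant $c$ has not been optimized.

The upper bounds come from the following theorem.

**Theorem 2.** *Let $n$ be sufficiently large, $k\ge4$ and $g=n^{-c}$. An $n$-vertex graph $G$ with minimum degree $\delta$ is $k$-ordered Hamiltonian if either*

* **(A)** *$\delta\ge f_0(n,k)$ and $\delta\ge 2k+gn$, or*
* **(B)** *$\delta\ge2k-3$ and $3k\ge n+gn$.*

We first join almost all consecutive pairs $v_i,v_{i+1}$ by short paths, leaving unused vertices in many prescribed sets (Section 4). An exact rerouting lemma (Section 3) joins the remaining pairs. When there is almost no room for unused vertices, we use a rainbow matching lemma instead (Section 6). Beyond textbook results, the proof of Theorem 2 uses only a hypergraph matching theorem from [4], stated below.

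**Notation.** Fix distinct *terminals* $v_1,\dots,v_k$, with indices modulo $k$. Let $S$ be their set, $W=V(G)\setminus S$ and $m=n-k$. An *$S$-cycle* meets the terminals in the given order. Its *segments* are its $k$ paths between consecutive terminals, ends included. Note that $2f_0(n,k)\ge n+k-3$, and that equality forces $k$ to be odd.

**Proof of Theorem 1 from Theorem 2.** The bound $f\ge f_0$ is [9, Theorem 2]. For $k\le3$ the matching upper bound is Dirac's theorem, so let $k\ge 4$.

Suppose $5k\le2n+6$. We use the construction that shows the sharpness of the degree-sum bound (see [5]). In $K_n$, fix $Z\subseteq W$ with $|Z|=k-1$. Delete all edges $v_iv_{i+1}$, and all edges between $W\setminus Z$ and the terminals $v_1,v_3,v_5,\dots$. The minimum degree is $\min\{2k-4,\ n-1-\lceil k/2\rceil\}=2k-4$. Every segment of an $S$-cycle would contain a vertex of $Z$, so there is no $S$-cycle. Hence $f(n,k)\ge2k-3$.

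If $k\le n/3-gn$, then $f_0(n,k)\ge 2k+gn$, so (A) gives the first formula. Part (B) gives the second. In the window, (A) gives $f_0\le f\le\max\{f_0,\lceil 2k+gn\rceil\}$. ∎

## 2. It suffices to find an S-cycle

Reductions of this kind also appear in [5, 6].

**Lemma 3.** *Let $k\ge4$ and $2\delta\ge n+k-3$. If $G$ has an $S$-cycle, then it has a Hamiltonian $S$-cycle.*

*Proof.* Let $Z$ be a longest $S$-cycle, and write $z^-,z^+$ for the predecessor and successor of $z$ on $Z$. Suppose that $G-V(Z)$ has a component $H$. Let $N$ be the set of vertices of $Z$ with a neighbour in $H$, and fix $x\in H$.

We first show that each segment contains at most one vertex of $N$. Otherwise, take two vertices of $N$ on one segment such that the path $R$ strictly between them avoids $N$. The path $Z'=Z-R$ closes through $H$ to an $S$-cycle, and $R$ is nonempty by maximality.

Suppose every vertex of $R$ is adjacent to both ends of some edge of $Z'$. Take such an edge $e$ for the first vertex of $R$. Insert into $e$ the part of $R$ up to the last vertex adjacent to both ends of $e$, and repeat with the rest of $R$. This inserts all of $R$ and gives a longer $S$-cycle.

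So some $z\in R$ has no two consecutive neighbours on $Z'$. The same holds for $x$. No vertex outside $Z'$ is adjacent to both $x$ and $z$, and $xz\notin E(G)$. Hence
$$\deg(x)+\deg(z)\le(|Z'|+1)+(n-|Z'|-2)<2\delta,$$
a contradiction.

It follows that $|N|+|N\cap S|\le k$. Also, $L=V(G)\setminus(H\cup N)$ contains $p^-$ and $p^+$ for every $p\in N$. If $z\in L$ is nonadjacent to exactly $t$ other vertices of $L\cup N$, then
$$n+k-3\le\deg(x)+\deg(z)\le(|H|-1+|N|)+(n-1-|H|-t).$$
Thus $t+k-|N|\le1$. In particular, $|N|\ge k-1$ and $|N\cap S|\le1$.

Call $q\in N\setminus S$ *movable* if $q^-q^+\in E(G)$. A movable $q$ is not adjacent to $p^+$ for any $p\in N\setminus\{q\}$. Otherwise we could bypass $q$ and replace $pp^+$ by a path $pHqp^+$ through $H$, lengthening $Z$.

Consequently some vertex of $L$ has $t=1$. So $|N|=k$, $N\cap S=\emptyset$, and each segment has exactly one vertex of $N$. Since each $p^+$ misses at most one vertex of $N$, at most one vertex is movable.

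Take non-movable $p,q\in N$ on consecutive segments, in the order $p,v,q$, where $v$ is the common terminal. Within $L\cup N$, the vertices $p^-,p^+$ miss only each other, and so do $q^-,q^+$. If $p^+=q^-$, then $p^-=q^+$ and $|Z|=4<2k$, which is impossible. Reversing the orientation if necessary, we may therefore assume $q^-\ne v$, so that $q^-\notin S$. Remove $q^-$ and $q$ from $Z$, join $(q^-)^-$ to $q^+$, and replace $pp^+$ by $pHqq^-p^+$. This gives a longer $S$-cycle, a contradiction. ∎

Both (A) and (B) imply $\delta\ge f_0(n,k)$, so from now on we only look for an $S$-cycle.

## 3. Rerouting

A *partial linkage* consists of internally disjoint $v_i$–$v_{i+1}$ paths $P_i$ with interiors in $W$, one for each $i$ in some set of *linked* indices. A vertex of $W$ on none of these paths is *unused*.

**Lemma 4.** *Given a partial linkage, let $X,Y$ be disjoint sets of two unused vertices each, and let $Q=X\cup Y$. Suppose that either*

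1. *$2\delta\ge n+k-1$, or*
2. *$\delta\ge f_0(n,k)$, and some unlinked index $j$ satisfies $N(v_{j+1})\cap Q=X$ and $N(v_j)\cap Q=Y$.*

*Then there are a partial linkage with the same linked indices and an $X$–$Y$ path in $W$ disjoint from it. Together they contain at most three previously unused vertices.*

*Proof.* Suppose not, and put $t(w)=|N(w)\cap Q|$. There is no $X$–$Y$ edge, and no unused vertex has neighbours in both $X$ and $Y$. Therefore
$$\sum_{w\text{ unused}}(t(w)-2)\le-4.$$

For an unlinked index $i$, let $P_i$ be the two-term sequence $v_i,v_{i+1}$. Fix any $i$. We have:

$(*)$ *If an interior vertex $w$ of $P_i$ has neighbours in both $X\setminus\{z\}$ and $Y\setminus\{z\}$, where $z\in Q$, then $z$ does not have neighbours on $P_i$ both before and after $w$.*

Indeed, otherwise we reroute $P_i$ through $z$ and join $X$ to $Y$ through $w$.

Let each $z\in Q$ put a mark on its first and on its last neighbour on $P_i$, using only one mark if these coincide. Let $e(w)$ be the number of marks on $w$. At the ends of $P_i$ we have $e(w)=t(w)$.

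By $(*)$, an interior vertex adjacent to both vertices of $X$ and to a vertex of $Y$ is marked by both vertices of $X$. The same holds with $X$ and $Y$ exchanged. Hence $t(w)-2\le e(w)/2$ for every interior $w$. There are at most eight marks, so
$$E_i:=\frac{t(v_i)+t(v_{i+1})}2+\sum_{w\text{ interior to }P_i}(t(w)-2)\le4 .$$
Summing over $i$ gives
$$4\delta\le\sum_{w\in V(G)}t(w)\le 2m-4+\sum_iE_i\le 2n+2k-4.$$
This contradicts assumption 1.

Under assumption 2, relabel so that $j=k$. Then $E_k=2$, and the same calculation gives $2\delta\le n+k-3$. Hence $k$ is odd and $E_i=4$ for every $i<k$.

Fix $i<k$. Equality means that each $z\in Q$ places two marks, and that $t(w)-2=e(w)/2$ for every interior $w$. So a marked interior vertex has $t(w)\ge3$, and the set of vertices marking it is $X$, $Y$ or $Q$.

Suppose that $N(v_i)\cap Q=X$. Let $w$ be the first vertex of $P_i$ with a neighbour in $Y$. It is marked, and it is interior because each vertex of $Y$ has at least two neighbours on $P_i$. So $w$ is adjacent to some $x'\in X$.

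The other vertex $x$ of $X$ is adjacent to $v_i$, so by $(*)$ it has no neighbour after $w$. Its last neighbour is therefore interior. That vertex is also marked by $x'$, so it is the last neighbour of $x'$ too. Thus no vertex after $w$ has a neighbour in $X$, and no interior vertex after $w$ is marked. Each vertex of $Y$ has its last neighbour after $w$, and this must be $v_{i+1}$. We conclude that $N(v_{i+1})\cap Q=Y$.

The same holds with $X$ and $Y$ exchanged. Since $N(v_1)\cap Q=X$ and $k$ is odd, we get $N(v_k)\cap Q=X$, a contradiction. ∎

**Corollary 5.** *Suppose a partial linkage has $q$ unlinked indices and $2\delta\ge n+k+2q-1$. Suppose there are $2q$ distinct unused vertices $a_i\in N(v_i)$, $b_i\in N(v_{i+1})$, for $i$ unlinked, each with at least $5q+4$ unused neighbours. Then $G$ has an $S$-cycle.*

*Proof.* Treat the unlinked indices one at a time. At the step for $i$, let $D$ consist of the vertices $a_j,b_j$ of all indices still unlinked. As $|D|\le2q$, the graph $G-D$ satisfies assumption 1 of Lemma 4.

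Each of $a_i,b_i$ still has at least $5q+4-2q-3q=4$ unused neighbours outside $D$. Choose disjoint pairs $X\subseteq N(a_i)$ and $Y\subseteq N(b_i)$ among them and apply Lemma 4 in $G-D$. The resulting $X$–$Y$ path, together with $a_i$ and $b_i$, links $i$. ∎

## 4. Linking almost all pairs

A *system* consists of a graph $F$ on a set $W$ of $m$ vertices, a set $I$ of $\ell$ indices, and sets $A_i,B_i\subseteq W$ for $i\in I$. A subset $I_0\subseteq I$ of indices with $A_i=B_i$ is designated as *special*. The other indices are *ordinary*. Put
$$C_i=A_i\cap B_i,\qquad \mu(w)=|\{i\in I:w\in C_i\}|.$$
An *$i$-path* is a path of $F$ on at most three vertices that starts in $A_i$ and ends in $B_i$. A single vertex of $C_i$ counts as an $i$-path.

The system is *$(n,\varepsilon,\rho)$-good* if $m,\ell\le n$,

* $|A_i|,|B_i|\ge\ell-\rho$ for ordinary $i$, and $|C_i|\ge|I_0|-\rho$ for special $i$,
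* the number $\beta:=\min_w(2\deg_F(w)+\mu(w))-m-\ell$ is at least $-\rho$,

and one of the following holds:

* **(a)** $I_0=\emptyset$, and $|A_i|,|B_i|\ge\ell+\varepsilon n$ for all $i$;
* **(b)** $\beta\ge\varepsilon n$, and at least $2\ell+\varepsilon n$ vertices are *popular*, meaning that they lie in $A_i\cup B_i$ for at least $\varepsilon n$ ordinary indices $i$.

A set $Y\subseteq W$ is *large* if $|Y|\ge\ell+\varepsilon n$.

A *fractional linkage* $\varphi$ gives nonnegative weights to the pairs $(i,P)$, where $P$ is an $i$-path, so that each index and each vertex has load at most 1. Here the *load* is the total weight of the pairs involving that index or vertex. Write $|\varphi|$ for the total weight. For a function $y$ on $W$, write $y(X)=\sum_{w\in X}y(w)$.

**Lemma 6.** *Let $0<\varepsilon<1/36$, $\theta=\varepsilon^7$, $L\ge1$ and $0\le\rho\le\theta n/L$. Every $(n,\varepsilon,\rho)$-good system with $I\ne\emptyset$ has a fractional linkage $\varphi$ with $|\varphi|\ge\ell-n/L$ in which every large set $Y$ has total load at most $|Y|-\theta n$.*

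*Proof.* Consider the linear program that maximizes $\tau-L(\ell-|\varphi|)$ over fractional linkages $\varphi$, functions $\xi\ge0$ on $W$ and real $\tau$, subject to
$$\operatorname{load}(w)+\xi(w)\le1\quad(w\in W),\qquad \tau\le\xi(Y)\quad(Y\text{ large}).$$
The set $W$ is large, so $\tau\le n$. It therefore suffices to show that the optimum is at least $\theta n$.

Suppose not. By duality there are a convex combination $z$ of indicator functions of large sets and a function $y_0\ge z$ such that
$$y_0(W)-\sum_{i\in I}e_i<\theta n,\qquad\text{where } e_i=\min\Bigl\{L,\ \min_{P\text{ an }i\text{-path}}y_0(P)\Bigr\}.$$
(A minimum over the empty set is $+\infty$.) We have $0\le z\le1$, and $z(W\setminus Z)\ge\varepsilon n$ whenever $|Z|\le\ell$.

*Step 1: truncation.* Let $\lambda$ be the largest $e_i$ over ordinary indices, and $\lambda^*$ the largest over special indices. There is a set $C^*$ with $|I_0|-\rho\le|C^*|\le|I_0|$ on which $y_0\ge\lambda^*$. If $I_0=\emptyset$, take $\lambda^*=0$ and $C^*=\emptyset$. Then $\sum_{i\in I_0}e_i\le y_0(C^*)+\theta n$, so
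$$\theta n>y_0(W\setminus C^*)-\theta n-\lambda n\ge(\varepsilon-\theta-\lambda)n.$$
Thus $\lambda\ge\varepsilon/2$.

Put $y=\min(y_0,\lambda)$, $\lambda_i=\min(e_i,\lambda)$ and $\Delta=\sum_i(\lambda-\lambda_i)$. Every $i$-path has $y$-weight at least $\lambda_i$. Since $y\ge\varepsilon z/2$,
$$y(W\setminus Z)\ge\varepsilon^2n/2\quad\text{whenever }|Z|\le\ell. \tag{1}$$
Also $\sum_i(e_i-\lambda_i)\le|I_0|\max(\lambda^*-\lambda,0)\le(y_0-y)(C^*)+\theta n$. Hence
$$y(W)\le\ell\lambda-\Delta+2\theta n. \tag{2}$$

*Step 2: a lower bound for $y$.* For an ordinary index $i$, define
$$p_i=\min\{\lambda_i,\min_{A_i}y\},\qquad q_i=\min\{\lambda_i-p_i,\min_{B_i}y\},\qquad s_i=\lambda_i-p_i-q_i.$$
We claim that some set $M_i$ satisfies
$$y\ge p_i\mathbf 1_{A_i}+q_i\mathbf 1_{B_i}+s_i\mathbf 1_{M_i},\qquad s_i|M_i|\ge s_i(\ell+\beta)-\min(\Delta,s_in). \tag{3}$$

As $y\ge\lambda_i$ on $C_i$, we have $y\ge p_i\mathbf 1_{A_i}+q_i\mathbf 1_{B_i}$. So if $s_i=0$ we take $M_i=\emptyset$.

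If $s_i>0$, there are $a\in A_i$ and $b\in B_i$ with $y(a)=p_i$ and $y(b)=q_i$. They are distinct because $p_i<\lambda_i$. Let $M_i$ be their common neighbourhood in $F$. For $w\in M_i$, the first inequality follows by considering the $i$-path $w$, $wb$, $aw$ or $awb$, according as $w$ lies in both sets, in $A_i$ only, in $B_i$ only, or in neither. Next,
$$|M_i|\ge\deg_F(a)+\deg_F(b)-m\ge\ell+\beta-\tfrac12(\mu(a)+\mu(b)).$$
If $a\in C_j$, then $\lambda_j\le p_i$, so $\lambda-\lambda_j\ge s_i$. Thus $s_i\mu(a)\le\min(\Delta,s_in)$, and likewise for $b$. This proves (3).

*Step 3: case (a).* Take $i$ with $\lambda_i=\lambda$, and $M\subseteq M_i$ of size $\min(|M_i|,\ell)$. By (3), $s_i|M|\ge s_i\ell-\Delta-\theta n$, and so
$$y(W)\ge\ell\lambda+(p_i+q_i)\varepsilon n-\Delta-\theta n.$$
By (2), $p_i+q_i\le3\varepsilon^6$. Using (2) again,
$$y(W\setminus M)\le y(W)-s_i|M|\le\ell(p_i+q_i)+3\theta n\le6\varepsilon^6n.$$
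This contradicts (1).

*Step 4: case (b).* For every ordinary $i$, (2) and (3) give
$$\varepsilon ns_i+\bigl(\Delta-\min(\Delta,s_in)\bigr)\le(\lambda-\lambda_i)n+3\theta n. \tag{4}$$
For an ordinary $i$ with $\lambda_i=\lambda$, this yields $s_i\le3\varepsilon^6$ and then $\Delta\le6\varepsilon^6n$. Call an ordinary index *tight* if $\lambda-\lambda_i\le7\varepsilon^5$. Fewer than $\varepsilon n$ ordinary indices are not tight.

For tight $i$, (4) gives $s_i\le8\varepsilon^4$. Choose $A_i'\subseteq A_i$ and $B_i'\subseteq B_i$ with sizes between $\ell-\rho$ and $\ell$. The function $y-p_i\mathbf 1_{A_i'}-q_i\mathbf 1_{B_i'}$ is nonnegative, and by (2) its sum satisfies
$$y(W)-p_i|A_i'|-q_i|B_i'|\le(\lambda-\lambda_i+s_i+3\theta)n\le9\varepsilon^4n. \tag{5}$$

Fix one tight $i$. At least $\varepsilon n$ popular vertices lie outside $A_i'\cup B_i'$. By (5), one of them, say $x$, has $y(x)\le9\varepsilon^3$. Being popular, $x$ lies in $A_j\cup B_j$ for some tight $j$, say in $A_j$. Then $p_j\le9\varepsilon^3$, and (5) for $j$ gives
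$$y(W\setminus B_j')\le y(W)-q_j|B_j'|\le9\varepsilon^4n+9\varepsilon^3n<\varepsilon^2n/2.$$
This contradicts (1). ∎

To round $\varphi$, we use the following case of a theorem of Ehard, Glock and Joos [4, Theorem 1.2], with uniformity 5 and their parameter $\delta$ equal to $1/10$.

**Theorem 7** ([4]). *Let $\eta=1/12500$ and let $D$ be sufficiently large. Let $\mathcal H$ be a 5-uniform hypergraph with maximum degree at most $D$, maximum codegree at most $D^{0.9}$, and at most $\exp(D^{\eta^2})$ edges. Take at most $\exp(D^{\eta^2})$ functions $\omega:E(\mathcal H)\to\mathbb R_{\ge0}$, each satisfying $\omega(E(\mathcal H))\ge D^{1.1}\max_e\omega(e)$. Then $\mathcal H$ has a matching $\mathcal M$ such that $\omega(\mathcal M)=(1\pm D^{-\eta})\,\omega(E(\mathcal H))/D$ for each of these functions.*

We obtain small codegrees by random sampling, an idea taken from Alon, Frankl, Huang, Rödl, Ruciński and Sudakov [2].

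**Proposition 8.** *Let $n$ be sufficiently large and $n^{-1/25000}\le\varepsilon\le10^{-5}$. Let $\mathcal Y$ be a family of at most $2n$ large sets in an $(n,\varepsilon,3)$-good system. Then there are disjoint $i$-paths, one for each of all but at most $\varepsilon^9n$ indices $i$, that leave at least $\varepsilon^8n$ vertices of every $Y\in\mathcal Y$ uncovered.*

*Proof.* We may assume $\ell>\varepsilon^9n$, since otherwise no paths are needed. Keep each vertex and each index independently with probability $\pi=n^{-1/2}$.

Consider the following $O(n)$ sets: $W$, $I$, $I_0$, the set of popular vertices, the members of $\mathcal Y$, all $A_i$ and $B_i$, and, for every $w$, the sets $N_F(w)$, $\{i:w\in C_i\}$ and $\{i\notin I_0:w\in A_i\cup B_i\}$. By Chernoff's bound, with probability $1-o(1/n)$ each such set $X$ retains $\pi|X|\pm n^{1/3}$ elements.

In that event the sampled system is $(2\sqrt n,\varepsilon/4,6n^{1/3})$-good and has at least one index. Moreover, the retained part of each $Y\in\mathcal Y$ is large in it. Apply Lemma 6 with $L=\varepsilon^{-10}$ and $\theta=(\varepsilon/4)^7$ to get a fractional linkage $\varphi'$. Outside that event put $\varphi'=0$.

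Let $\varphi=\pi^{-1}\mathbb E\varphi'$. Each element of $I\cup W$ is kept with probability $\pi$, so $\varphi$ is a fractional linkage. Two given elements are both kept with probability $\pi^2$, so the pairs $(i,P)$ involving both have total $\varphi$-weight at most $\pi$. Lemma 6 also gives
$$|\varphi|\ge\ell-3\varepsilon^{10}n,\qquad \operatorname{load}(Y)\le|Y|-\theta n\quad(Y\in\mathcal Y).$$

Put $D=n^5$. For every pair $(i,P)$, take $\lfloor D\varphi(i,P)\rfloor$ copies of $\{i\}\cup V(P)$, and extend each copy to a 5-set with new vertices of its own. The resulting hypergraph $\mathcal H$ has maximum degree at most $D$ and maximum codegree at most $\pi D=D^{0.9}$. There are at most $3n^4$ pairs $(i,P)$, so $|\varphi|-1\le|E(\mathcal H)|/D\le n$.

Apply Theorem 7 to the functions $\omega_Y(e)=1+|e\cap Y|$ for $Y\in\mathcal Y\cup\{\emptyset\}$. This is allowed because $1\le\omega_Y\le4$ and $|E(\mathcal H)|\ge4D\sqrt n=4D^{1.1}$. Since $D^{-\eta}=n^{-1/2500}\le\varepsilon^{10}$, we get a matching $\mathcal M$ with at least $\ell-5\varepsilon^{10}n\ge\ell-\varepsilon^9n$ edges. The number of vertices it covers in $Y\in\mathcal Y$ is
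$$\omega_Y(\mathcal M)-\omega_\emptyset(\mathcal M)\le|Y|-\theta n+5\varepsilon^{10}n\le|Y|-\varepsilon^8n.$$
The edges of $\mathcal M$ give the required paths. ∎

## 5. Proof of Theorem 2(A)

Associate a system with $G$ by setting
$$F=G[W],\quad I=\{i:v_iv_{i+1}\notin E(G)\},\quad A_i=N(v_i)\cap W,\quad B_i=N(v_{i+1})\cap W,\quad I_0=\emptyset.$$
Indices outside $I$ are linked by single edges, and any $i$-path links $i$. For $w\in W$,
$$2|N(w)\cap S|=\sum_{i=1}^k|N(w)\cap\{v_i,v_{i+1}\}|\le\ell+\mu(w)+2(k-\ell).$$
Therefore
$$2\deg_F(w)+\mu(w)\ge m+\ell+(2\delta-n-k). \tag{6}$$

From now on let $\gamma=g^3$. Note that $g\to0$ as $n\to\infty$.

**Proposition 9.** *If $\delta\ge f_0(n,k)$ and $|A_i|,|B_i|\ge\ell+\gamma n$ for all $i\in I$, then $G$ has an $S$-cycle.*

*Proof.* By (6), the system is $(n,\gamma,3)$-good, with alternative (a). Proposition 8 gives a partial linkage with at most $\gamma^9n$ unlinked indices and at least $\gamma^8n$ unused vertices in every $A_i$ and $B_i$.

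Link the remaining indices $j$ one at a time. If $C_j$ has an unused vertex, use it. Otherwise choose unused pairs $X\subseteq B_j$ and $Y\subseteq A_j$, and apply Lemma 4 under assumption 2. Each step takes at most three unused vertices. As $3\gamma^9n+2\le\gamma^8n$, the pairs $X,Y$ are always available. ∎

Under (A) we have $|A_i|,|B_i|\ge\delta-k\ge k+gn$. So Proposition 9 and Lemma 3 prove Theorem 2(A).

## 6. A rainbow matching lemma

A matching is *rainbow* for graphs $G_1,G_2,\dots$ if its edges are taken from distinct graphs, whose subscripts we call *colours*. We use rainbow augmenting paths, as in work on Drisko's theorem [1, 3].

**Lemma 10.** *Let $r\ge1$, $h\ge\sqrt{10r}$ and $|R|\le2r+h$. For $1\le j\le r+3$, let $G_j$ be a bipartite graph with parts $A_j,B_j\subseteq R$ of size $r$ and minimum degree at least $r/2+5h$. Then there is a rainbow matching of size $r$.*

*Proof.* Suppose a largest rainbow matching $M$ has fewer than $r$ edges. Fix four colours not used by $M$; only these are considered below. Call a vertex *free* if $M$ does not cover it. Each $G_j$ has at least two free vertices. Write $x^*$ for the partner in $M$ of a covered vertex $x$.

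Let $\Gamma_j(X)$ be the set of vertices with at least 10 neighbours in $X$ in the graph $G_j$. The following hold, also with the parts exchanged.

* If $|X\cap A_j|\ge r/2$, then $B_j\subseteq\Gamma_j(X)$.
* If $|X\cap A_j|\ge h$, then $|\Gamma_j(X)\cap B_j|\ge r/2+5h-10r/h\ge r/2+4h$. This follows by counting the edges at $X\cap A_j$.

Let $j_1,j_2,j_3,j_4$ be any ordering of the four colours, and let $t$ be a free vertex of $G_{j_1}$. All its neighbours in $G_{j_1}$ are covered. Let $X_1$ be the set of their partners, so $|X_1|\ge r/2+5h$.

For $i=1,2,3$ in turn, we claim that $\Gamma_{j_{i+1}}(X_i)$ has no free vertex other than $t$. We then define $X_{i+1}$ as the set of partners of the vertices in $\Gamma_{j_{i+1}}(X_i)\setminus\{t\}$. To prove the claim, suppose $t'\ne t$ is such a free vertex. Choosing $x_i\in X_i,\dots,x_1\in X_1$ successively, on distinct edges of $M$, gives a path
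$$t',\,x_i,\,x_i^*,\,x_{i-1},\,x_{i-1}^*,\dots,x_1,\,x_1^*,\,t.$$
There are at least 10 candidates at each choice, and at most four are excluded. The new edges have colours $j_{i+1},\dots,j_1$, so the path augments $M$, a contradiction.

Next we show that $X_1$ has at least $r/2$ vertices in one part of $G_{j_2}$. Each $G_j$ omits at most $h$ vertices of $R$, so otherwise $X_1$ has at least $h$ vertices in both parts. Then $|X_2|\ge r+7h$. So $X_2$ has at least $r/2$ vertices in one part of $G_{j_3}$ and at least $h$ in the other, which gives $|X_3|\ge3r/2+3h$. Then $X_3$ has at least $r/2$ vertices in both parts of $G_{j_4}$. So $\Gamma_{j_4}(X_3)=V(G_{j_4})$ contains two free vertices, a contradiction.

Now call the four colours $1,2,3,4$. Choose distinct free vertices $t\in V(G_1)$ and $t'\in V(G_2)$, and let $X$ and $X'$ be the corresponding sets $X_1$. For $j=3,4$, name the parts so that $|X\cap A_j|\ge r/2$.

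If some $x'\in X'$ lies in $B_j$, it has a $G_j$-neighbour $x\in X$ on a different edge of $M$. Then $t,x^*,x,x',x'^*,t'$ augments $M$. Hence $|X'\cap A_j|\ge r/2$ too. So $B_j\subseteq\Gamma_j(X)\cap\Gamma_j(X')$, and therefore $B_j$ has no free vertex.

Since $|B_3|+|B_4|=2r>2|M|$, some edge of $M$ has at least three incidences with $B_3$ and $B_4$. We can write this edge as $bb'$ with $b\in B_3$ and $b'\in B_4$. Choose a $G_3$-neighbour $x\in X$ of $b$ and a $G_4$-neighbour $x'\in X'$ of $b'$ so that $b,x,x'$ lie on distinct edges of $M$. Then $t,x^*,x,b,b',x',x'^*,t'$ augments $M$ with colours $1,3,4,2$, a contradiction. ∎

## 7. Proof of Theorem 2(B)

Use the system of Section 5. Assumption (B) gives
$$2\delta\ge n+k+gn-6. \tag{7}$$
For $i\in I$ we have $|A_i|,|B_i|\ge\delta-(k-2)\ge k-1$. If $\ell=k$, this improves to $\delta-(k-3)\ge k$. Thus
$$|A_i|,|B_i|\ge\max(\ell,k-1),\qquad |C_i|\ge2k-2-m\ge gn-2. \tag{8}$$
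By Proposition 9 we may assume $k-\ell\le2\gamma n$. Each $w\in W$ has at least $\delta-(m-1)\ge gn-2$ neighbours in $S$. Hence
$$\text{each }w\in W\text{ lies in }A_i\text{ for at least }gn-3\gamma n\text{ indices }i\in I. \tag{9}$$

Take a maximum matching between $I$ and $W$, where $i$ may be matched to any vertex of $C_i$. Let $r$ be the number of unmatched indices. If $r=0$, we have an $S$-cycle, so assume $r\ge1$.

By the defect form of Hall's theorem, there is $T\subseteq I$ such that $C=\bigcup_{j\in T}C_j$ has size $|T|-r$. The matching must match all of $C$ into $T$, and all $s:=\ell-|T|$ indices of $I\setminus T$ into $W\setminus C$. Note that $\ell=r+s+|C|$ and $|C|\ge gn-2$.

Let $R$ be the set of unmatched vertices of $W$. For $j\in T$, the sets $A_j\cap R$ and $B_j\cap R$ are disjoint and have size at least $r$.

A vertex $w\in W\setminus C$ misses $v_j$ or $v_{j+1}$ for every $j\in T$, so it misses at least $|T|/2$ terminals. Therefore
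$$\deg_F(w)\ge k-3+|T|/2\ge\ell+r/2+gn/3,\qquad |N(w)\cap R|\ge3r/2+gn/3. \tag{10}$$

### Case 1: $r\le\gamma n$

Link the matched indices through their matched vertices. Consider the $2r$ sets $A_j\cap R$, $B_j\cap R$ of the unmatched indices. Each has size at least $r$, and any $r+1$ of them include two disjoint ones. By Hall's theorem they have distinct representatives. By (7) and (10), Corollary 5 gives an $S$-cycle.

### Case 2: $|R|\le2r+\gamma n$

For $j\in T$,
$$|R|\ge|(A_j\cup B_j)\cap R|\ge2\ell-|C_j|-|C|-s=2r+s+|C\setminus C_j|.$$
So $|C\setminus C_j|\le\gamma n$. Call $w\in C$ *bad* if $w\notin C_j$ for more than $|C|/4$ indices $j\in T$. There are at most $4\gamma n^2/|C|\le|C|/4$ bad vertices.

Keep the matching on $I\setminus T$ and on the bad vertices. Let $C'\subseteq C$ and $T'\subseteq T$ be what remains, so $|T'|=|C'|+r\ge r+3$.

For $r+3$ indices $j\in T'$, choose $r$-subsets of $A_j\cap R$ and $B_j\cap R$, and let $G_j$ be the bipartite subgraph of $G$ between them. By (10), its minimum degree is at least
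$$3r/2+gn/3-(|R|-r)\ge r/2+5\gamma n.$$
Lemma 10 with $h=\gamma n$ links $r$ indices of $T'$ by disjoint edges inside $R$.

The other $|C'|$ indices of $T'$ can be matched onto $C'$ by Hall's theorem. Indeed, in the balanced bipartite graph between them, every vertex has at most $|C|/4\le|C'|/2$ non-neighbours on the other side. All indices are now linked.

### Case 3: $r>\gamma n$ and $|R|>2r+\gamma n$

Put $\varepsilon=\gamma^3=g^9$ and $s_1=\min(s,\lceil\gamma n\rceil)$. Link $s_1$ indices of $I\setminus T$ through their matched vertices, and let $K$ be the set of the other $s-s_1$ indices of $I\setminus T$. Obtain $W'$ from $W$ by deleting $C$ and these $s_1$ vertices. Put
$$\ell'=r+|K|=\ell-|C|-s_1.$$
For $j\in T$, the set $V_j=(A_j\cup B_j)\cap W'$ satisfies
$$|V_j|\ge2\ell-|C_j|-|C|-s_1=2\ell'+s_1+|C\setminus C_j|. \tag{11}$$
Call an $r$-set $J\subseteq T$ *admissible* if $T\setminus J$ can be matched onto $C$. The set of unmatched indices is admissible.

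**Claim.** *For some admissible $J$, at least $2\ell'+\varepsilon n$ vertices lie in $V_j$ for at least $\varepsilon n$ indices $j\in J$.*

*Proof.* Let $h=\lceil\varepsilon n\rceil$ and $d_J(w)=|\{j\in J:w\in V_j\}|$. Choose an admissible $J$ maximizing
$$\Phi(J)=\sum_{w\in W'}\min(d_J(w),h).$$
Suppose that fewer than $2\ell'+\varepsilon n$ vertices have $d_J(w)\ge h$.

By averaging, for some $j\in J$ the set $V_j$ has at most $hn/r\le2\gamma^2n$ vertices with $d_J(w)\le h$. Then $|V_j|<2\ell'+\gamma n$. By (11), $|C\setminus C_j|<\gamma n$ and $s_1<\gamma n$. Hence $s_1=s$, $W'=R$ and $\ell'=r$.

The set $X=\{w\in R:d_J(w)<h\}$ therefore has size at least $\gamma n/2$. By (9), each of its vertices lies in $V_i$ for at least $gn-3\gamma n-s-h\ge gn/2$ indices $i\in T\setminus J$. So at least $gn/4$ indices $i\in T\setminus J$ satisfy $|V_i\cap X|\ge g|X|/4\ge g\gamma n/8$.

In a matching of $T\setminus J$ onto $C$, one of these indices $i$ is matched into $C_j$, because $|C\setminus C_j|<gn/4$. Replacing $j$ by $i$ in $J$ thus gives an admissible set. This increases $\Phi$ by at least $g\gamma n/8-2\gamma^2n>0$, a contradiction. ∎

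Fix such a $J$, and link $T\setminus J$ through $C$. Consider the system on $G[W']$ with the $\ell'$ indices of $J\cup K$ and the sets $A_i'=A_i\cap W'$ and $B_i'=B_i\cap W'$. These sets have size at least $\ell'$. Declare $i\in K$ special if $|C_i\cap W'|\ge|K|$, and in that case replace both of its sets by $C_i\cap W'$.

For $w\in W'$, passing to this system lowers the degree by at most $|C|+s_1$ and lowers $\mu(w)$ by at most $s_1$. The sum $m+\ell$ falls by $2(|C|+s_1)$. By (6) and (7), the new system has $\beta\ge gn-6-s_1\ge\varepsilon n$. With the Claim, it is $(n,\varepsilon,3)$-good, with alternative (b).

Every ordinary $i$ has $|A_i'\cup B_i'|\ge2\ell'-|K|=\ell'+r$, so this union is large. By (10), $N(w)\cap W'$ is large for every $w\in W'$. Apply Proposition 8 to these at most $2n$ sets. We obtain disjoint paths for all but at most $\varepsilon^9n$ indices. The uncovered set $U\subseteq W'$ has at least $\varepsilon^8n$ vertices in each of the sets.

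For each ordinary $i$, one of $A_i',B_i'$ has at least $\varepsilon^8n/2$ vertices in $U$. Call it the *rich side* of $i$, and call the other one the *anchor side*. If $i$ has a path, its *anchor* is the end of that path belonging to the anchor side. Shorten the path of each special index to its first vertex, which is its anchor. Now make two adjustments.

1. Give each special index without a path a one-vertex path not used by another special index; this vertex is its anchor. This is possible since its set has size at least $|K|$. Delete any ordinary path that is hit, and discard its anchor. At most $\varepsilon^9n$ indices now lack a path, and all of them are ordinary.

2. Give each of these indices an anchor in its anchor side, different from all other anchors. This is possible since that side has at least $\ell'$ vertices and there are at most $\ell'-1$ other anchors. Delete any path containing one of these new anchors, but this time keep its anchor.

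Now $q\le2\varepsilon^9n$ indices lack a path. They are ordinary, and their anchors are distinct and lie on no remaining path. At most $2\varepsilon^9n$ vertices of $U$ have become anchors. So we can give these $q$ indices distinct non-anchor vertices of $U$ in their rich sides.

Each unlinked index $i$ now has one chosen vertex in $A_i$ and one in $B_i$. These $2q$ vertices are distinct and unused, and each has at least $\varepsilon^8n-2\varepsilon^9n\ge5q+4$ unused neighbours. By (7), Corollary 5 gives an $S$-cycle.

In all three cases, Lemma 3 now gives a Hamiltonian $S$-cycle. This completes the proofs of Theorems 2 and 1. ∎

## 8. The remaining window

The lower bounds $f_0(n,k)$ and $2k-3$ cross at $k=n/3+O(1)$. Our proof is exact in either one of them, but needs slack in the other. I conjecture that $f(n,k)=\max\{f_0(n,k),\,2k-3\}$ also holds for large $n$ when $|k-n/3|<n^{1-c}$.
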